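\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Irreducible Sets over Partially Commutative Groups]{On Irreducible Algebraic Sets over Free Partially Commutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F70; Secondary 20F10, 20F36}
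\keywords{Equations in groups, partially commutative group, right-angled Artin group, limit group, Krull dimension, irreducible components}

\begin{document}

\begin{abstract}
We exhibit a partially commutative group (right-angled Artin group) on nine generators over which affine space has infinite Krull dimension: the dimensions of its irreducible algebraic sets are exactly the ordinals less than $\omega^\omega$. We also prove that over this group, and already over $(F_2\times F_2)\ast\Z$, irreducibility of algebraic sets is undecidable. Thus the theorems of Louder and of Kharlampovich and Myasnikov on free groups both fail for partially commutative groups.
\end{abstract}

\maketitle
\begin{flushright}
\parbox{1.7in}{\textit{``Hic sunt leones''}\\ Attributed to old map-makers}
\end{flushright}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Much of classical algebraic geometry rests on three facts. Every algebraic set is a finite union of irreducible ones; its irreducible components can be computed from its equations; and chains of irreducible subsets of an affine space have bounded length, so that one can argue by induction on dimension.

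G.~Baumslag, A.~Myasnikov and V.~Remeslennikov showed in \cite{BMR} that the first of these facts holds for equations over any equationally Noetherian group, in particular over any linear group. The other two do not follow from the Noetherian property, and they are the subject of this paper. We begin by recalling what is known about them.

\subsubsection*{\textbf{Free groups}}
G.~Makanin \cite{Mak} proved that solvability of equations over a free group is decidable, and A.~Razborov \cite{Raz} described the solution sets. The coordinate groups of irreducible algebraic sets are the limit groups, whose structure was determined by O.~Kharlampovich and A.~Myasnikov \cite{KM} and by Z.~Sela \cite{Sela}.

\subsubsection*{Irreducible components}
In \cite{EJSJ}, Kharlampovich and Myasnikov gave an algorithm which finds the irreducible components of the solution set of a finite system of equations over a free group.

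\subsubsection*{Dimension}
Answering a question of Sela, L.~Louder \cite{Lou} proved that affine spaces over a free group have finite Krull dimension: the length of a chain of proper epimorphisms of $n$-generated limit groups is bounded in terms of $n$. His first step is a bound on the length of strict resolutions, and he observes in \cite{LouI} that this step extends to limit groups over linear groups. Irreducibility is essential in Louder's theorem. Using iterated commutators, M.~Albert and J.~Lawrence \cite{AL} had shown that chains of arbitrary algebraic sets in a fixed number of variables can be as long as one wishes.

\subsubsection*{\textbf{Solvable groups}}
A.~Myasnikov and N.~Romanovskiy \cite{MR} proved that the Krull dimension is finite over rigid solvable groups, a class which includes the free solvable groups.

\subsubsection*{\textbf{Subgroups of direct products}}
K.~Mihailova \cite{Mih} associated to a finitely presented group $Q$ a finitely generated subgroup of a product of two free groups. M.~Bridson and C.~Miller \cite{BM} related the first homology of this subgroup to the second homology of $Q$, and deduced from a theorem of C.~Gordon \cite{Gor} that it cannot be computed. V.~Guirardel and G.~Levitt \cite{GL} studied the consequences for the problem of finding defining equations for such subgroups.

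\bigskip

We now turn to partially commutative groups. V.~Diekert and A.~Muscholl \cite{DM} proved that solvability of equations over these groups is decidable. M.~Casals-Ruiz and I.~Kazachkov \cite{CK} described the solution sets by effectively constructed Makanin--Razborov diagrams, and proposed to use the diagrams to extend the consequences of the Makanin--Razborov process beyond free groups. In \cite{CK2} they embedded limit groups over a partially commutative group into graph towers, and gave an effective embedding of every coordinate group into a direct product of finitely many limit groups. The number of factors in this product need not be minimal, and so it does not give the irreducible components.

In this paper we show that this programme has definite limits. Over partially commutative groups there is, in general, neither a finite dimension nor an effective decomposition into irreducible sets.

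The idea behind the result on dimension is to make \emph{irreducible} sets over a partially commutative group imitate \emph{reducible} sets over a free group $F$. Fix a recursively enumerable set $S$ of equations over $F$. To a point $p$ of $F^k$ we attach a subgroup of a fixed partially commutative group whose relations record which equations from $S$ hold at $p$, and record nothing else about $p$. Every such subgroup defines an irreducible algebraic set. Higman's embedding theorem and Mihailova's construction make the number of generators independent of $S$, and we then take for $S$ a family of iterated commutators in the style of Albert and Lawrence.

For the undecidability result we start from the homological phenomenon of \cite{BM} and \cite{GL}, which are the closest earlier works. We arrange that an undetectable relation in second homology appears as an additional irreducible component of a finite system of equations.

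The paper is organised as follows.

In Section \ref{sec:prelim} we fix the terminology and state the known results that we use.

In Section \ref{sec:red} we reduce the construction of irreducible algebraic sets to the construction of tuples of elements with nested sets of relations.

Section \ref{sec:rec} contains the main construction.

In Section \ref{sec:dim} we determine which ordinals occur as dimensions.

In Section \ref{sec:irr} we prove that irreducibility is undecidable.

Our results are summarised in the following theorem, see Theorems \ref{thm:dim} and \ref{thm:irr} and Corollary \ref{cor:comp}. Let $A=F(a_1,a_2,a_3)$, $B=F(b_1,b_2,b_3)$ and $C=F(c_1,c_2)$ be free groups, and let
\begin{equation}\label{eq:K}
\KK=\langle A\times B\times C,\ d\mid [d,a_1]=[d,a_2]=[d,b_1]=[d,b_2]=1\rangle .
\end{equation}

\begin{thm*}
Let $\GG$ be a directly indecomposable partially commutative group.
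\begin{enumerate}
\item Suppose that $\GG$ contains $\KK$. There is an absolute constant $c$ such that, for every $k\ge1$, the affine space $\GG^{k+c}$ contains an ascending chain of irreducible algebraic sets of order type $\omega^k$. An ordinal is the dimension of an irreducible algebraic set over $\GG$ if and only if it is less than $\omega^\omega$.
\item Suppose that, for some $\ell\ge2$, the group $\GG$ contains the direct power $F_2^{\,\ell}$ but not $F_2^{\,\ell}\times\Z$. Then no algorithm decides whether the solution set of a finite system of equations over $\GG$ is irreducible. There is no recursive bound on the length of the equations needed to define its irreducible components.
\end{enumerate}
Both statements apply to $\GG=\KK$, and the second applies to $(F_2\times F_2)\ast\Z$.
\end{thm*}

\begin{rem*}
We do not classify the partially commutative groups over which the dimension is finite, or those over which irreducibility is decidable. Both constructions need the subgroup $F_2\times F_2$. In particular, they say nothing about coherent partially commutative groups.
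\end{rem*}

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Iterated commutators are left-normed, and $[g]=g$. The free group with basis $X$ is denoted by $F(X)$.

\subsection{Algebraic sets and their dimension}

Let $G$ be a group, let $X=\{x_1,\dots,x_n\}$ and let $G[X]=G\ast F(X)$. A \emph{system of equations} is a subset $S\subseteq G[X]$; it is \emph{coefficient-free} if $S\subseteq F(X)$. The \emph{algebraic set} defined by $S$ is
$$
V_G(S)=\{g\in G^n\mid s(g)=1\hbox{ for all }s\in S\}.
$$
A non-empty algebraic set is \emph{irreducible} if it is not a finite union of proper algebraic subsets. Coefficients are allowed in the definition of these subsets.

Linear groups are equationally Noetherian, see \cite{BMR}. Over such a group, strictly descending chains of algebraic sets are finite, and every algebraic set is the union of its finitely many maximal irreducible subsets, called its \emph{irreducible components}. The following definition therefore makes sense.

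\begin{defn}
The \emph{dimension} of an irreducible algebraic set $V$ over an equationally Noetherian group is the ordinal
$$
\dim V=\sup\{\dim V'+1\mid V'\subsetneq V,\ V'\hbox{ is an irreducible algebraic set}\}.
$$
\end{defn}

This ordinal is finite if and only if the lengths of chains of irreducible subsets of $V$ are bounded, and it is then the usual Krull dimension. By transfinite induction, every ordinal less than $\dim V$ is the dimension of an irreducible subset of $V$.

\subsection{Partially commutative groups}

The \emph{partially commutative group} defined by a finite simplicial graph has one generator for each vertex, and its defining relations say that adjacent generators commute. Such a group is torsion-free. It is directly indecomposable if and only if the complement of the graph is connected. The largest rank of its free abelian subgroups is the largest size of a clique.

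\begin{thm}\label{thm:facts}
Let $\GG$ be a partially commutative group.
\begin{enumerate}
\item\label{f:lin} {\rm(\cite{Hum})} The group $\GG$ embeds in $\GL_\mu(\Z)$ for some $\mu$.
\item\label{f:two} {\rm(\cite{Bau})} Two elements of $\GG$ either commute or freely generate a free group.
\item\label{f:cen} {\rm(\cite{Ser})} If $1\ne z\in\GG$, then some homomorphism from the centraliser of $z$ to $\Z$ does not vanish on $z$.
\item\label{f:dis} {\rm(\cite{CK1})} Let $\GG$ be non-abelian and directly indecomposable. For any non-trivial $w_1,\dots,w_l\in\GG\ast\langle t\rangle$ there is $g\in\GG$ such that $w_i(g)\ne1$ for all $i$.
\item\label{f:dec} {\rm(\cite{DM}, \cite{DL})} The universal theory of $\GG$, with constants, is decidable.
\end{enumerate}
\end{thm}

Statement (\ref{f:cen}) is a weak form of the Centraliser Theorem, by which $z$ lies in a free abelian direct factor of its centraliser.

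The group $\KK$ defined in (\ref{eq:K}) is partially commutative. The generator $d$ commutes with none of $a_3$, $b_3$, $c_1$, so $\KK$ is directly indecomposable. The largest cliques in its graph have three vertices. We put
$$
A_0=\langle a_1,a_2\rangle,\qquad B_0=\langle b_1,b_2\rangle .
$$
Thus $\KK$ is the HNN-extension of $A\times B\times C$ in which the stable letter $d$ centralises $A_0\times B_0\times1$.

\subsection{HNN-extensions}

We shall use Higman's embedding theorem \cite{Hig}: a finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group. We also need three consequences of Britton's lemma, for which see Chapter IV of \cite{LS}.

\begin{lem}\label{lem:britton}
Let $P\le G$ be groups and let $G^*=\langle G,t\mid [t,P]=1\rangle$.
\begin{enumerate}
\item\label{b:1} One has $G\cap G^t=P$.
\item\label{b:2} An element of $G$ commutes with $t$ if and only if it belongs to $P$.
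\item\label{b:3} Let $\iota:M\to G$ be injective. The kernel of the homomorphism $M\ast\langle t\rangle\to G^*$ which extends $\iota$ and fixes $t$ is the normal closure of $\{[t,m]\mid m\in\iota^{-1}(P)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $g\in G\setminus P$, then $t^{-1}gt$ is a reduced word, and so it does not represent an element of $G$. This gives (\ref{b:1}) and (\ref{b:2}). The induced homomorphism $\langle M,t\mid[t,\iota^{-1}(P)]=1\rangle\to G^*$ is injective on $M$ and takes reduced words to reduced words. It is therefore injective, which gives (\ref{b:3}).
\end{proof}

\section{Reducing irreducible algebraic sets to tuples of elements}\label{sec:red}

A point of $\GG^n$ is itself an algebraic set, since it can be defined using coefficients. The aim of this section is to show that, if one keeps only the coefficient-free equations which hold at the point, then the resulting larger set is still irreducible.

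For $h\in\GG^n$, put
$$
\Rel(h)=\{s\in F(X)\mid s(h)=1\},\qquad V(h)=V_\GG(\Rel(h)).
$$

\begin{lem}\label{lem:irr}
Let $\GG$ be a non-abelian, directly indecomposable partially commutative group and let $h,h'\in\GG^n$. Then $V(h)$ is irreducible. Furthermore, $V(h)\subseteq V(h')$ if and only if $\Rel(h')\subseteq\Rel(h)$.
\end{lem}
\begin{proof}
The second statement holds because $h\in V(h)$.

Suppose that $V(h)=V_1\cup\dots\cup V_l$, where the $V_i$ are proper algebraic subsets. Choose $s_i\in\GG[X]$ which vanishes on $V_i$ but not on $V(h)$. Let $H$ be the subgroup generated by the entries of $h$, and let $\theta:\GG[X]\to\GG\ast\langle t\rangle$ be the homomorphism which is identical on $\GG$ and sends $x_j$ to $h_j^t$. The subgroups $\GG$ and $H^t$ generate their free product. Hence $\ker\theta$ is the normal closure of $\Rel(h)$, and all its elements vanish on $V(h)$.

It follows that $\theta(s_i)\ne1$ for all $i$. By Theorem \ref{thm:facts}(\ref{f:dis}), there is $g\in\GG$ such that $s_i(h^g)\ne1$ for all $i$. The tuple $h^g$ belongs to $V(h)$ and to none of the $V_i$, a contradiction.
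\end{proof}

Taking for $h$ a basis of a free subgroup, we see that $\GG^n$ is irreducible. In particular, $\dim\GG^n$ is defined.

\section{The construction: from equations over $F$ to subgroups of $\KK$}\label{sec:rec}

Let $F=F(a,b)$. For a set $S\subseteq F[x_1,\dots,x_k]$ and a point $p\in F^k$, write
$$
S_p=\{s\in S\mid s(p)=1\}.
$$
This section is devoted to the proof of the following proposition.

\begin{prop}\label{prop:rec}
There is a constant $c$ with the following property. For every $k\ge1$ and every recursively enumerable set $S\subseteq F[x_1,\dots,x_k]$, there are tuples $h_p\in\KK^{k+c}$, $p\in F^k$, such that for all $p,q\in F^k$
$$
\Rel(h_q)\subseteq\Rel(h_p)\quad\hbox{if and only if}\quad S_q\subseteq S_p.
$$
\end{prop}

We proceed in three steps. First we replace $S$ by a subgroup $W$ of a free group. Then we recover $W$ from a finitely generated subgroup of $A\times B$. Finally, we store the point $p$ in the factor $C$. The generator $d$ will commute only with those elements that come from $W$ and vanish at $p$.

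\subsection{From sets of equations to subgroups of free groups}

Fix a computable injective map $\nu$ from $F[x_1,x_2,\dots]$ to $\N$. Given $k$ and $S$, introduce a new letter $e$ and put
$$
\Xi=\{a,b,e,x_1,\dots,x_k\},\qquad \hat s=s^{\,e^{\nu(s)}},\qquad W=\langle\hat s\mid s\in S\rangle\le F(\Xi).
$$
For $p=(p_1,\dots,p_k)\in F^k$, let $g_p:F(\Xi)\to F(a,b,e)$ be the homomorphism which fixes $a$, $b$, $e$ and sends $x_i$ to $p_i$.

\begin{lem}\label{lem:W}
One has $W\cap\ker g_q\subseteq W\cap\ker g_p$ if and only if $S_q\subseteq S_p$.
\end{lem}
\begin{proof}
The element $g_p(\hat s)$ is the conjugate of $s(p)\in F$ by $e^{\nu(s)}$. Thus $\hat s\in\ker g_p$ if and only if $s\in S_p$, and the ``only if'' part follows.

For the converse, it suffices to show that $W\cap\ker g_p$ is the normal closure $W_p$ in $W$ of the set $\{\hat s\mid s\in S_p\}$. The conjugates of $F$ by distinct powers of $e$ generate their free product. Hence the elements $g_p(\hat s)$, $s\in S\setminus S_p$, are distinct and freely generate a free group. The quotient $W/W_p$ is generated by the corresponding elements $\hat s$, so the homomorphism induced on it by $g_p$ is injective.
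\end{proof}

\subsection{From subgroups of free groups to fibre products}

The next lemma is the standard fact that recursively enumerable subgroups are benign in the sense of Higman \cite{Hig}. We need it for all $k$ and $S$ at once.

\begin{lem}\label{lem:Q}
There are a finitely presented group $Q$ and a two-generated subgroup $L\le Q$ such that, for every $k$ and every recursively enumerable $S$, the group $F(\Xi)$ can be embedded in $Q$ so that $F(\Xi)\cap L=W$.
\end{lem}
\begin{proof}
Listing all Turing machines, we get a uniformly enumerable list $(k_j,S^{(j)})$, $j\in\N$, of all the pairs $(k,S)$. Let $\Xi_j$ be disjoint copies of the corresponding alphabets and let $W^{(j)}\le F(\Xi_j)$ be the corresponding subgroups. Embed the free product of the groups $F(\Xi_j)$ in $\Phi=F(u,v)$ by sending its $i$-th letter, in a computable enumeration, to $v^{u^i}$.

Let $\overline W\le\Phi$ be generated by all the $W^{(j)}$. The retraction of the free product onto $F(\Xi_j)$ maps $\overline W$ onto $W^{(j)}$, so $\overline W\cap F(\Xi_j)=W^{(j)}$.

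Since $\overline W$ has a recursively enumerable generating set, the group
$$
\langle\Phi,t\mid[t,\overline W]=1\rangle
$$
embeds in a finitely presented group $Q$. Put $L=\Phi^t$. By Lemma \ref{lem:britton}(\ref{b:1}), we have $\Phi\cap L=\overline W$, and hence $F(\Xi_j)\cap L=W^{(j)}$.
\end{proof}

Fix a finite presentation $Q=\langle Y\mid R\rangle$, and set
$$
c=|Y|+|R|+6.
$$
We now fix $k$ and $S$, and regard $F(\Xi)$ as a subgroup of $Q$ as in Lemma \ref{lem:Q}. Let $T$ be a set of two new letters. Define epimorphisms
$$
\pi_1:F(\Xi\sqcup Y)\to Q,\qquad\pi_2:F(T\sqcup Y)\to Q
$$
as follows. Both send each letter of $Y$ to the corresponding generator of $Q$. The map $\pi_1$ is the inclusion on $F(\Xi)$, and $\pi_2$ sends $T$ to a generating pair of $L$. Let $M$ be the fibre product
$$
M=\{(u,v)\in F(\Xi\sqcup Y)\times F(T\sqcup Y)\mid\pi_1(u)=\pi_2(v)\},
$$
and let $D=M\cap(F(\Xi)\times F(T))$. The proof of the first statement below is Mihailova's argument \cite{Mih}.

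\begin{lem}\label{lem:M}
The group $M$ is generated by $k+c-1$ elements. The image of $D$ under the projection to the first factor is $W$.
\end{lem}
\begin{proof}
For $\xi\in\Xi$ and $\tau\in T$, choose words $w_\xi,w_\tau\in F(Y)$ which represent $\pi_1(\xi)$ and $\pi_2(\tau)$. Let $M_0\le M$ be generated by the elements
$$
(y,y),\quad(r,1),\quad(\xi,w_\xi),\quad(w_\tau,\tau),\qquad y\in Y,\ r\in R,\ \xi\in\Xi,\ \tau\in T.
$$
There are $|Y|+|R|+(k+3)+2=k+c-1$ of them.

The group $M_0$ projects onto both factors. In particular, its intersection with the first factor is normal in that factor. This intersection contains the words $r$ and $\xi w_\xi^{-1}$, which normally generate $\ker\pi_1$. Given $(u,v)\in M$, choose $(u',v)\in M_0$. Then $uu'^{-1}\in\ker\pi_1$, and so $(u,v)\in M_0$.

An element $u\in F(\Xi)$ lies in the projection of $D$ if and only if $u\in\pi_2(F(T))=L$. The second statement now follows from Lemma \ref{lem:Q}.
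\end{proof}

\subsection{From fibre products to subgroups of $\KK$}

The subgroups $A_0$ and $A_0^{a_3}$ of $A$ generate their free product. Embedding $F(\Xi)$ in the first and $F(Y)$ in the second, we get an embedding
$$
\varepsilon_1:F(\Xi\sqcup Y)\to A\quad\hbox{with}\quad\varepsilon_1^{-1}(A_0)=F(\Xi).
$$
In the same way we get an embedding
$$
\varepsilon_2:F(T\sqcup Y)\to B\quad\hbox{with}\quad\varepsilon_2^{-1}(B_0)=F(T).
$$
Fix an embedding $\varepsilon_3:F(a,b,e)\to C$, and extend $g_p$ to $F(\Xi\sqcup Y)$ by sending $Y$ to $1$.

\begin{proof}[Proof of Proposition {\rm\ref{prop:rec}}]
For $p\in F^k$, define
$$
\iota_p:M\to A\times B\times C,\qquad\iota_p(u,v)=\bigl(\varepsilon_1(u),\,\varepsilon_2(v),\,\varepsilon_3(g_p(u))\bigr).
$$
The first two coordinates show that $\iota_p$ is injective. Let $m_1,\dots,m_{k+c-1}$ be generators of $M$, and put
$$
h_p=(\iota_p(m_1),\dots,\iota_p(m_{k+c-1}),\,d).
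$$
By the choice of $\varepsilon_1$ and $\varepsilon_2$, the preimage of $A_0\times B_0\times1$ under $\iota_p$ is
$$
D_p=\{(u,v)\in D\mid g_p(u)=1\}.
$$

Let $N_p$ be the kernel of the homomorphism $M\ast\langle d\rangle\to\KK$ which extends $\iota_p$ and fixes $d$. The generators $m_i$ and $d$ define an epimorphism from the free group of rank $k+c$ onto $M\ast\langle d\rangle$. This epimorphism does not depend on $p$, and $\Rel(h_p)$ is the preimage of $N_p$ under it. Therefore
$$
\Rel(h_q)\subseteq\Rel(h_p)\iff N_q\subseteq N_p.
$$
By Lemma \ref{lem:britton}(\ref{b:3}), the group $N_p$ is the normal closure of $\{[d,m]\mid m\in D_p\}$. By Lemma \ref{lem:britton}(\ref{b:2}), for $m\in M$ we have $[d,m]\in N_p$ if and only if $m\in D_p$. Hence
$$
N_q\subseteq N_p\iff D_q\subseteq D_p.
$$
By Lemma \ref{lem:M}, the last inclusion is equivalent to $W\cap\ker g_q\subseteq W\cap\ker g_p$. By Lemma \ref{lem:W}, this is equivalent to $S_q\subseteq S_p$.
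\end{proof}

\section{The dimension of affine space}\label{sec:dim}

We now choose the set $S$. In this section we only use the points
$$
p(\beta)=(a^{\beta_1},\dots,a^{\beta_k})\in F^k,\qquad\beta=(\beta_1,\dots,\beta_k)\in\N^k.
$$

\subsection{Initial segments defined by equations}

As in \cite{AL}, we express disjunctions by commutators.

\begin{lem}\label{lem:or}
Let $\sigma_1,\dots,\sigma_m$, $m\ge1$, be sequences of natural numbers of lengths between $1$ and $k$. One can effectively construct $s\in F[x_1,\dots,x_k]$ such that $s(p(\beta))=1$ if and only if some $\sigma_i$ is a prefix of $\beta$.
\end{lem}
\begin{proof}
If $\sigma_i=(\sigma_{i,1},\dots,\sigma_{i,l})$, put
$$
q_i=\prod_{j=1}^{l}\left(x_ja^{-\sigma_{i,j}}\right)^{b^{ik+j}},
$$
and let $s=[q_1,\dots,q_m]$. The elements $a^{b^n}$, $n\in\N$, freely generate a free group. Hence $q_i(p(\beta))=1$ if and only if $\sigma_i$ is a prefix of $\beta$, and in this case $s(p(\beta))=1$.

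For different $i$, the words $q_i(p(\beta))$ involve disjoint sets of these free generators. Non-trivial elements of different factors of a free product do not commute. By induction on $m$, if all the $q_i(p(\beta))$ are non-trivial, then so is $s(p(\beta))$.
\end{proof}

\subsection{An upper bound}

\begin{lem}\label{lem:upper}
Let $G\le\GL_\mu(\CC)$. Then $\dim V<\omega^{\mu^2n+1}$ for every irreducible algebraic set $V\subseteq G^n$.
\end{lem}
\begin{proof}
Let $\delta=\mu^2n$. For a Zariski closed set $Z\subseteq\CC^\delta$ with $n_i$ irreducible components of dimension $i$, put
$$
o(Z)=\omega^\delta n_\delta+\dots+\omega n_1+n_0<\omega^{\delta+1}.
$$
We claim that $Z'\subsetneq Z$ implies $o(Z')<o(Z)$. Let $i$ be the largest dimension in which $Z'$ and $Z$ have different sets of components. An $i$-dimensional component of $Z'$ lies in a component of $Z$. The latter cannot have larger dimension, for it would then also be a component of $Z'$. So the $i$-dimensional components of $Z'$ form a proper subset of those of $Z$, and the claim follows.

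Regard $G^n$ as a subset of $\CC^\delta$. An equation over $G$ defines a Zariski closed subset of $\GL_\mu(\CC)^n$. Hence every algebraic set $V\subseteq G^n$ satisfies $V=\overline V\cap G^n$, where $\overline V$ is its closure in $\CC^\delta$. Thus the map $V\mapsto o(\overline V)$ is strictly increasing, and transfinite induction gives $\dim V\le o(\overline V)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:dim}
Let $\GG$ be a directly indecomposable partially commutative group which contains $\KK$. Let $c$ be the constant of Proposition {\rm\ref{prop:rec}}, and let $\mu$ be as in Theorem {\rm\ref{thm:facts}(\ref{f:lin})}.
\begin{enumerate}
\item\label{d:1} For every $k\ge1$, the space $\GG^{k+c}$ contains an ascending chain of irreducible algebraic sets of order type $\omega^k$.
\item\label{d:2} For every $n>c$ one has $\omega^{n-c}\le\dim\GG^n<\omega^{\mu^2n+1}$.
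\item\label{d:3} The dimensions of irreducible algebraic sets over $\GG$ are exactly the ordinals less than $\omega^\omega$.
\item\label{d:4} The lattice of finite subsets of $\N$, and hence every finite partially ordered set, embeds as an ordered set in the set of irreducible algebraic subsets of $\GG^{c+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Given $S$, regard the tuples of Proposition \ref{prop:rec} as tuples in $\GG$, and put $V_\beta=V(h_{p(\beta)})$. By Lemma \ref{lem:irr} and Proposition \ref{prop:rec}, the sets $V_\beta\subseteq\GG^{k+c}$ are irreducible, and
\begin{equation}\label{eq:order}
V_\beta\subseteq V_\gamma\iff S_{p(\gamma)}\subseteq S_{p(\beta)}.
\end{equation}

Order $\N^k$ lexicographically; its order type is $\omega^k$. We have $\beta\le\alpha$ if and only if one of the finitely many sequences
$$
\alpha,\qquad(\alpha_1,\dots,\alpha_{i-1},j),\quad1\le i\le k,\ 0\le j<\alpha_i,
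$$
is a prefix of $\beta$. By Lemma \ref{lem:or}, we can compute from $\alpha$ a word $s_\alpha$ such that $s_\alpha(p(\beta))=1$ if and only if $\beta\le\alpha$. The set $S=\{s_\alpha\mid\alpha\in\N^k\}$ is recursively enumerable. For this set, (\ref{eq:order}) says that $V_\beta\subseteq V_\gamma$ if and only if $\beta\le\gamma$. This proves (\ref{d:1}).

Identify $\N^k$ with $\omega^k$. By transfinite induction, $\dim V_\beta\ge\beta$. Since the chain has no largest term, each $V_\beta$ is a proper subset of $\GG^{k+c}$, and so $\dim\GG^{k+c}\ge\omega^k$. Together with Lemma \ref{lem:upper}, this proves (\ref{d:2}). Statement (\ref{d:3}) follows, because every ordinal less than $\dim\GG^n$ is the dimension of an irreducible subset of $\GG^n$.

To prove (\ref{d:4}), take $k=1$ and let $I_\beta$ be the set of positions of the digit $1$ in the binary expansion of $\beta\in\N$. For each $\alpha$, the set $\{\beta\mid I_\beta\subseteq I_\alpha\}$ is finite and can be computed. Lemma \ref{lem:or} gives words $s_\alpha$ such that $s_\alpha(p(\beta))=1$ if and only if $I_\beta\subseteq I_\alpha$. Now (\ref{eq:order}) says that $V_\beta\subseteq V_\gamma$ if and only if $I_\beta\subseteq I_\gamma$.
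\end{proof}

The hypothesis of Theorem \ref{thm:dim} holds generically. The proportion of graphs on $m$ labelled vertices which have connected complement and contain the graph of $\KK$ as a full subgraph tends to $1$ as $m\to\infty$.

Since the chains come from subgroups of $\KK$, they persist in every overgroup.

\begin{cor}\label{cor:chain}
Every group $G$ which contains $\KK$ contains $(c+1)$-generated subgroups $H_0,H_1,\dots$ which admit proper epimorphisms
$$
\cdots\to H_2\to H_1\to H_0.
$$
In particular, chains of proper epimorphisms of $(c+1)$-generated limit groups over $G$ have unbounded length. For all sufficiently large $m$, this applies to the braid group on $m$ strands, to the mapping class group of the closed orientable surface of genus $m$, and to $\SL_m(\Z)$.
\end{cor}
\begin{proof}
Take $k=1$ in the proof of Theorem \ref{thm:dim}(\ref{d:1}), and let $H_\beta$ be generated by the entries of $h_{p(\beta)}$. Then $\Rel(h_{p(\beta+1)})\subsetneq\Rel(h_{p(\beta)})$. For large $m$, the group $\KK$ embeds in the groups listed by \cite{KK}, \cite{Kob} and Theorem \ref{thm:facts}(\ref{f:lin}), respectively.
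\end{proof}

\subsection{Example}

Let $k=1$. Up to the choice of conjugating elements, the equations used in Corollary \ref{cor:chain} are
$$
s_0=x,\qquad s_1=[x,(xa^{-1})^{b}],\qquad s_2=[x,(xa^{-1})^{b},(xa^{-2})^{b^2}],\qquad\dots
$$
On $\langle a\rangle$ they define the sets $\{1\}\subset\{1,a\}\subset\{1,a,a^2\}\subset\cdots$. All but the first are reducible, so this chain contributes nothing to the dimension of $F$.

Choose $f_\alpha\in D$ with first coordinate $\hat s_\alpha$. Each group $H_\beta$ is generated by $d$ and a copy of the same group $M$, and the relation $[d,f_\alpha]=1$ holds in $H_\beta$ if and only if $\beta\le\alpha$. The point $a^\beta$ also satisfies the equation $x=a^\beta$, which would prevent any inclusion between the sets $V_\beta$ if it were recorded. For $\beta>0$ it does not belong to $S$, and it leaves no trace in $H_\beta$.

\section{Irreducible components}\label{sec:irr}

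The goal of this section is to prove the following theorem.

\begin{thm}\label{thm:irr}
Let $\GG$ be a directly indecomposable partially commutative group which, for some $\ell\ge2$, contains $F_2^{\,\ell}$ but not $F_2^{\,\ell}\times\Z$. Then there is $n$ such that no algorithm decides whether a finite coefficient-free system of equations in $n$ variables defines an irreducible algebraic set over $\GG$.
\end{thm}

Comparing the ranks of abelian subgroups, one sees that the hypothesis holds for $\KK$ with $\ell=3$. It holds with $\ell=2$ whenever the graph has a connected complement, a square and no triangle, for instance for $(F_2\times F_2)\ast\Z$.

Informally, the argument is as follows. Finitely many equations imply, in $\GG$, all the relations of a fibre product up to a central error. Whether this error vanishes is a question about second homology. If it does not vanish, the hypothesis on $\GG$ forces it onto a separate component.

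\subsection{Relations of fibre products}\label{sec:relfib}

Let $\cP=\langle x_i\ (i\in I)\mid r_j\ (j\in J)\rangle$ be a finite presentation. Let $\Psi$ be the free group on the $x_i$, and let $N$ be the normal closure of the $r_j$ in $\Psi$. Let $\Lambda$ be the free group on the $x_i$ and on new variables $y_j$, $j\in J$, and put $z_j=y_j^{-1}r_j$.

Define retractions $\lambda_1,\lambda_2:\Lambda\to\Psi$ by $\lambda_1(y_j)=r_j$ and $\lambda_2(y_j)=1$. The kernel of $\lambda_2$ is the normal closure $\cY$ of the $y_j$, and the kernel of $\lambda_1$ is the normal closure $\cZ$ of the $z_j$. Thus $\cY\cap\cZ$ is the kernel of $(\lambda_1,\lambda_2):\Lambda\to\Psi\times\Psi$.

Let $\eta:\Lambda\to\Z^J$ be the homomorphism which counts the exponent sums of the $y_j$, and put
$$
\Sigma(\cP)=\eta(\cY\cap\cZ).
$$
Fix an embedding $\GG\le\GL_\mu(\CC)$.

\begin{lem}\label{lem:central}
Let $\varphi:\Lambda\to\GG$ be a homomorphism which kills the finitely many words
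\begin{equation}\label{eq:comm}
[y_j^{\,g},z_{j'}],\qquad j,j'\in J,\quad g\in\Lambda,\quad|g|\le\mu^2.
\end{equation}
Then
\begin{enumerate}
\item\label{c:1} the subgroups $\varphi(\cY)$ and $\varphi(\cZ)$ commute;
\item\label{c:2} the subgroup $\varphi(\cY\cap\cZ)$ is central in $\varphi(\Lambda)$;
\item\label{c:3} if $\rho\in\cY\cap\cZ$ and $\eta(\rho)=0$, then $\varphi(\rho)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_s$ be the linear span of the matrices $\varphi(y_j^{\,g})$, $j\in J$, $|g|\le s$. These spaces increase with $s$ and have dimension at most $\mu^2$, so $E_s=E_{s+1}$ for some $s\le\mu^2$. This space $E_s$ is invariant under conjugation by $\varphi(\Lambda)$, and therefore contains $\varphi(y_j^{\,g})$ for all $g\in\Lambda$. By (\ref{eq:comm}), every $\varphi(z_{j'})$ commutes with $E_s$, and hence with $\varphi(\cY)$. Since $\cY$ is normal, (\ref{c:1}) follows.

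By (\ref{c:1}), the subgroup $\varphi(\cY\cap\cZ)$ is abelian, and it is normal in $\varphi(\Lambda)$. If $\zeta$ belongs to it and $f\in\varphi(\Lambda)$, then $[\zeta,\zeta^f]=1$. So $\zeta$ and $f$ do not freely generate a free group, and by Theorem \ref{thm:facts}(\ref{f:two}) they commute. This proves (\ref{c:2}).

In an element of $\cY$, the exponent sum of every $x_i$ is zero. Hence an element $\rho$ as in (\ref{c:3}) lies in $[\Lambda,\Lambda]$. By (\ref{c:2}), the element $\varphi(\rho)$ lies in the commutator subgroup of its own centraliser. By Theorem \ref{thm:facts}(\ref{f:cen}), it is trivial.
\end{proof}

\begin{lem}\label{lem:hopf}
Let $\Delta(\cP)$ be the kernel of the map $\Z^J\to\Psi/[\Psi,\Psi]$ which sends the $j$-th basis vector to $r_j$. Then $\Sigma(\cP)\subseteq\Delta(\cP)$, and there is a natural isomorphism
$$
\Delta(\cP)/\Sigma(\cP)\simeq H_2(\Psi/N;\Z).
$$
\end{lem}
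\begin{proof}
The group $\cY/[\cY,\Lambda]$ is abelian and is generated by the $y_j$, so $\eta$ identifies it with $\Z^J$. The map $\lambda_1$ takes $\cY$ onto $N$ with kernel $\cY\cap\cZ$, and takes $[\cY,\Lambda]$ onto $[N,\Psi]$. Hence $\Z^J/\Sigma(\cP)\simeq N/[N,\Psi]$. By Hopf's formula, see Section II.5 of \cite{Br}, the kernel of the map $N/[N,\Psi]\to\Psi/[\Psi,\Psi]$ is naturally isomorphic to $H_2(\Psi/N;\Z)$.
\end{proof}

\subsection{Encoding the word problem}

Fix a torsion-free group $U$ with unsolvable word problem and a finite presentation
$$
\cP=\langle x_1,\dots,x_m\mid r_1,\dots,r_l\rangle
$$
of it, in which $r_1$ is not freely trivial. Boone's group is an example: it is obtained from a free group by a sequence of HNN-extensions, see Chapter 12 of \cite{Rot}.

The group $\Sigma(\cP)\le\Z^l$ is finitely generated. Fix a finite subset $\Theta$ of the group $\cY\cap\cZ$ associated to $\cP$ such that $\eta(\Theta)$ generates $\Sigma(\cP)$. The set $\Theta$ is chosen once and for all, so we do not need to compute it.

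For a word $w\in F(x_1,\dots,x_m)$, put
$$
\cP_w=\langle x_0,x_1,\dots,x_m\mid r_0,r_1,\dots,r_l\rangle,\qquad r_0=[x_0,w].
$$
From now on, the symbols $\Psi$, $\Lambda$, $\cY$, $\cZ$, $\lambda_i$ and $\eta$ refer to $\cP_w$. We identify $\Z^{l+1}$ with $\Z\oplus\Z^l$, where the first summand corresponds to $y_0$. Note that $\Theta\subseteq\cY\cap\cZ$, and that $y_0$ does not occur in the words of $\Theta$.

\begin{lem}\label{lem:w}
If $w\ne1$ in $U$, then $\eta(\Theta)$ generates $\Sigma(\cP_w)$. If $w=1$ in $U$, then there is $\rho\in\cY\cap\cZ$ in which the exponent sum of $y_0$ is $1$.
\end{lem}
\begin{proof}
Suppose that $w\ne1$ in $U$. Then $w$ has infinite order, and $\cP_w$ presents the HNN-extension $U_w$ of $U$ in which $x_0$ centralises $\langle w\rangle\simeq\Z$. The two embeddings of the associated subgroup coincide, so the Mayer--Vietoris sequence, see Section VII.9 of \cite{Br}, gives an exact sequence
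$$
0\to H_2(U;\Z)\to H_2(U_w;\Z)\to\Z\to0.
$$
Since $r_0$ is a commutator, $\Delta(\cP_w)=\Z\oplus\Delta(\cP)$. By Lemma \ref{lem:hopf}, the sequence takes the form
$$
0\to\Delta(\cP)/\Sigma(\cP)\to(\Z\oplus\Delta(\cP))/\Sigma(\cP_w)\to\Z\to0,
$$
where the first map is induced by inclusion. Its cokernel is infinite, so $\Sigma(\cP_w)\subseteq\Delta(\cP)$. It is injective, so $\Sigma(\cP_w)=\Sigma(\cP)$.

Suppose now that $w=1$ in $U$. Write $w$ as a product of conjugates of the words $r_j^{\pm1}$, $j\ge1$, and let $\tilde w\in\cY$ be obtained from this product by replacing each $r_j$ with $y_j$. Then $\lambda_1(\tilde w)=w$, and $\rho=y_0[x_0,\tilde w]^{-1}$ has the required properties.
\end{proof}

\subsection{The systems $S(w)$}

The variables of the system $S(w)$ are
$$
x_0,\dots,x_m,\qquad y_0,\dots,y_l,\qquad u_i,v_i\quad(3\le i\le\ell).
$$
Its equations are of three types:
\begin{enumerate}
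\item[(a)] the words (\ref{eq:comm}) for the presentation $\cP_w$;
\item[(b)] the words of $\Theta$;
\item[(c)] for each $i$, the commutators of $u_i$ and of $v_i$ with all the variables other than $u_i$ and $v_i$.
\end{enumerate}
The system $S(w)$ is finite, is coefficient-free and can be computed from $w$. The number of its variables does not depend on $w$. Theorem \ref{thm:irr} is therefore a consequence of the following proposition.

\begin{prop}
Let $\GG$ be as in Theorem {\rm\ref{thm:irr}}. The set $V=V_\GG(S(w))$ is irreducible if and only if $w\ne1$ in $U$.
\end{prop}
\begin{proof}
The group $\GG$ contains $F_2^{\,\ell}$, and hence contains $\Psi\times\Psi\times F_2^{\,\ell-2}$. Let $h$ be the tuple obtained by applying $(\lambda_1,\lambda_2)$ to the variables $x_i$, $y_j$, and by sending the pairs $u_i,v_i$ to bases of the remaining factors. Then $\Rel(h)$ is the normal closure of $\cY\cap\cZ$ and of the equations of type (c). In particular, $S(w)\subseteq\Rel(h)$, so $h\in V(h)\subseteq V$. We treat points of $V$ as homomorphisms from the free group on the variables to $\GG$.

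Suppose that $w\ne1$ in $U$. Let $\varphi\in V$ and $\rho\in\cY\cap\cZ$. By Lemma \ref{lem:w}, there is $\theta\in\langle\Theta\rangle$ such that $\eta(\rho\theta^{-1})=0$. By Lemma \ref{lem:central}(\ref{c:3}) and the equations of type (b), we get $\varphi(\rho)=\varphi(\theta)=1$. Thus $\varphi$ kills $\Rel(h)$. Hence $V=V(h)$, and $V$ is irreducible by Lemma \ref{lem:irr}.

Suppose that $w=1$ in $U$, and take $\rho$ as in Lemma \ref{lem:w}. Consider the equations
\begin{equation}\label{eq:cover}
\rho=1,\qquad[y_1,y_1^{x_0}]=1,\qquad[z_1,z_1^{x_0}]=1,\qquad[u_i,v_i]=1\quad(3\le i\le\ell).
\end{equation}

Each of them defines a proper subset of $V$. Indeed, $\lambda_1(y_1)=\lambda_2(z_1)=r_1$ and $[r_1,r_1^{x_0}]\ne1$ in $\Psi$, so all the equations except the first fail at $h$. Now send $y_0$ to a non-trivial element of $\GG$ and all the other variables to $1$. This assignment satisfies (a) and (c) because its image is abelian, and satisfies (b) because $y_0$ does not occur in $\Theta$. It does not satisfy $\rho=1$.

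On the other hand, every $\varphi\in V$ satisfies one of the equations (\ref{eq:cover}). Assume the contrary. By Theorem \ref{thm:facts}(\ref{f:two}), the images under $\varphi$ of the pairs
$$
(y_1,y_1^{x_0}),\qquad(z_1,z_1^{x_0}),\qquad(u_i,v_i)\quad(3\le i\le\ell)
$$
generate free groups $G_1,\dots,G_\ell$ of rank two. By Lemma \ref{lem:central} and the equations of type (c), these groups commute with each other and with $\zeta=\varphi(\rho)\ne1$. If $f_1\cdots f_\ell\,\zeta^j=1$ with $f_i\in G_i$, then each $f_i$ is central in $G_i$, and so is trivial. Then $j=0$, since $\GG$ is torsion-free. Thus $\GG$ contains $F_2^{\,\ell}\times\Z$, a contradiction.

We have shown that $V$ is a finite union of proper algebraic subsets.
\end{proof}

\begin{cor}\label{cor:comp}
Let $\GG$ and $n$ be as in Theorem {\rm\ref{thm:irr}}, and let $S$ range over the finite systems of equations in $n$ variables.
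\begin{enumerate}
\item\label{e:1} The number of irreducible components of $V_\GG(S)$ is not computable.
\item\label{e:2} No algorithm produces from $S$ finitely many finite systems whose solution sets are irreducible and have union $V_\GG(S)$, even if redundant sets are allowed.
\item\label{e:3} There is no computable function $f$ such that the irreducible components of $V_\GG(S)$ can always be defined by equations of length at most $f(S)$.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (\ref{e:1}) is immediate from Theorem \ref{thm:irr}.

For algebraic sets given by finite systems, the inclusion of one of them in a finite union of others is expressed by a universal sentence. It is therefore decidable, by Theorem \ref{thm:facts}(\ref{f:dec}).

Given a decomposition as in (\ref{e:2}), the set $V_\GG(S)$ is irreducible if and only if it equals one of the terms, and this could be checked. Given $f$ as in (\ref{e:3}), we could list the finitely many systems whose equations have length at most $f(S)$, and select those which define proper subsets of $V_\GG(S)$. A non-empty set $V_\GG(S)$ is reducible if and only if the selected subsets cover it, and this could be checked as well. Both conclusions contradict Theorem \ref{thm:irr}.
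\end{proof}

\end{document}
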